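# Gaussian deviation bounds and moderate deviations for likelihood estimators of point processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clinet and Yoshida proved a polynomial large deviation inequality, and convergence of polynomial moments of the likelihood and Bayes estimators, for point processes obeying laws of large numbers with a polynomial rate. We replace their ergodicity and nondegeneracy hypotheses by a small-ball condition on the Hellinger process, and show that this condition is necessary and sufficient for the deviation inequality. Its exponential version gives Gaussian tails, and a further condition gives moderate deviations at every scale. We verify the exponential version for stable multivariate nonlinear Hawkes processes with no decay assumption on the kernels beyond integrability. For self-exciting kernels satisfying a Cramér condition, including exponential, power-law and singular gamma kernels, we also obtain the moderate deviation principle.

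## 1. Setting and previous results

Let $\Theta\subset\mathbb R^n$ be bounded, open and connected, and satisfy the cone condition. This is the usual hypothesis for the Sobolev inequality, on which [CY] also relies. Fix $\theta^*\in\Theta$.

Let $N$ be a point process on $(0,\infty)\times\mathbb X$, with $\mathbb X$ Polish and at most one point at each time. Its compensator is $\lambda_{\theta^*}(t,x)\,dt\,\mathfrak m(dx)$, where $(\lambda_\theta)$ is a family of nonnegative predictable functions. A $d$-variate process corresponds to $\mathbb X=\{1,\dots,d\}$ with counting measure. A subscript $*$ means $\theta=\theta^*$. Write
$$\mu_t(f)=\int_0^t\!\!\int f\,d\mathfrak m\,ds,\qquad N_t(f)=\int_{(0,t]\times\mathbb X}f\,dN,\qquad \tilde N_t(f)=N_t(f)-\mu_t(f\lambda_*).$$
Put $\psi_\theta=\nabla\log\lambda_\theta$ and $\ell_\theta=\log(\lambda_\theta/\lambda_*)$, both set to zero where $\lambda_*=0$.

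The quasi-log-likelihood is $l_T(\theta)=N_T(\log\lambda_\theta)-\mu_T(\lambda_\theta)$. For $u\in U_T=\sqrt T(\Theta-\theta^*)$ and $\theta_u=\theta^*+u/\sqrt T$, define the likelihood field and the Hellinger process by
$$Z_T(u)=e^{l_T(\theta_u)-l_T(\theta^*)},\qquad H_T(u)=\mu_T\big((\sqrt{\lambda_{\theta_u}}-\sqrt{\lambda_*})^2\big).$$
Let $\Delta_T=T^{-1/2}\tilde N_T(\psi_*)$ and $\Gamma_T=T^{-1}\mu_T(\psi_*\psi_*^\top\lambda_*)$.

Let $\hat\theta_T$ be a measurable maximizer of $l_T$ on $\bar\Theta$. Let $\tilde\theta_T$ be the posterior mean for a bounded prior density $\varpi$ that is continuous and positive at $\theta^*$. Set $\hat u_T=\sqrt T(\hat\theta_T-\theta^*)$ and $\tilde u_T=\sqrt T(\tilde\theta_T-\theta^*)$.

Throughout, $T\ge1$, and $Z_T$ and $H_T$ are evaluated only on $U_T$. The positive constants $c,C$ do not depend on $T,u,r,\theta$. For $0<a<2$, the polynomial large deviation inequality is:

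**PLD($a$).** For every $L$ there is $C_L$ such that $\mathbb P\big(\sup_{|u|\ge r}Z_T(u)\ge e^{-r^a}\big)\le C_Lr^{-L}$ for all $r,T\ge1$.

### The theorem of Clinet and Yoshida

The main theorem of [CY] concerns $d$-variate processes and assumes the following.

- **[B1], [B2].** The intensity is $C^4$ on $\Theta$ and continuous on $\bar\Theta$, and its zero set does not depend on $\theta$. The variables $\sup_\theta|\partial_\theta^i\lambda_\theta(t)|$, $i\le4$, and $\sup_\theta\lambda_\theta(t)^{-1}1_{\{\lambda_\theta(t)\neq0\}}$ are bounded in every $L^p$, uniformly in $t$.
- **[B3].** For some $\gamma\in(0,1/2)$, time averages of $F(\lambda_*^i,\lambda_\theta^i,\nabla\lambda^i_\theta)$ converge to constants at rate $o(T^{-\gamma})$ in every $L^p$, uniformly in $\theta$. Here $F(x,y,w)$ is any function that vanishes when $xy=0$ and is $C^1$ elsewhere, with $F$ and $\nabla F$ of polynomial growth in $(x,y,w,1/x,1/y)$.
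- **[B4].** $\lim_T T^{-1}\mathbb E\mu_T((e^{\ell_\theta}-1-\ell_\theta)\lambda_*)\ge\chi_0|\theta-\theta^*|^2$ for some $\chi_0>0$.

It concludes PLD(1) and, for $u_T\in\{\hat u_T,\tilde u_T\}$ and continuous $f$ of polynomial growth,
$$\mathbb E f(u_T)\to\mathbb E f(\Gamma^{-1/2}\xi),\qquad \Gamma=\lim\Gamma_T,\quad\xi\sim\mathcal N(0,I_n).\tag{1}$$
It is applied in [CY] to linear Hawkes processes with exponential kernels.

### Later work

- Yoshida [Y2] simplified the underlying theory [Y1] to $C^2$ fields. Polynomial rates in the laws of large numbers are still required, and the tail bounds are polynomial.
- Clinet [C] extended the theorem to marked processes, again with a rate $T^{-\gamma}$. He verified it for Hawkes processes with matrix-exponential kernels.
- For general Hawkes kernels, asymptotic normality of $\hat\theta_T$ goes back to Ogata [O]. It is developed further by Kwan, Chen and Dunsmuir [KCD], and by Potiron [P], who also treats nonlinear intensities.
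- Davis and Kresin [DK] treat nonlinear Hawkes processes with bounded, compactly supported kernels that are $C^3$ in $\theta$. They prove asymptotic normality and $\mathbb P(|\hat u_T|>K_L\sqrt{\log T})\le C_LT^{-L}$.
- Wang and Zhu [WZ] prove moderate deviations for the counts of a univariate nonlinear Hawkes process. Their result does not concern estimators.

## 2. Results

### General point processes

We use the following conditions.

**(R)** Almost surely, $\theta\mapsto\lambda_\theta(t,x)$ is continuous on $\bar\Theta$ and $C^1$ on $\Theta$, the zero set of $\lambda_\theta$ does not depend on $\theta\in\Theta$, and $\mu_T(\sup_\theta(\lambda_\theta+|\nabla\lambda_\theta|))<\infty$. For all $k\ge2$ and $p\ge1$,
$$\sup_{T\ge1}\ \sup_{\theta,\theta'\in\Theta}\big\|T^{-1}\mu_T(|\psi_\theta|^k\lambda_{\theta'})\big\|_p<\infty.$$

**(F)** $\Gamma_T\to\Gamma$ in probability, where $\Gamma$ is a.s. positive definite and may be random. For each fixed $u$, $T^{-1}\mu_T(|\psi_{\theta_u}-\psi_*|^2\lambda_*)\to0$ in probability.

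**SB($a$).** For every $L$ there is $C_L$ such that $\mathbb P(H_T(u)\le|u|^a)\le C_L|u|^{-L}$ for all $T$ and $u\ne0$.

**(G)** $\mathbb E e^{-H_T(u)}\le Ce^{-c|u|^2}$ for all $T$ and $u$.

**Theorem 1.** *Assume only (R).*

*(a) For all $r\ge1$ and $y\in\mathbb R$, with $C$ independent of $y$,*
$$\mathbb P\Big(\sup_{|u|\ge r}Z_T(u)\ge e^{-y}\Big)\le C\int_{U_T\cap\{|u|\ge r-1\}}(1+|u|)^{n+1}\Big(\mathbb E\big[1\wedge e^{y-H_T(u)}\big]\Big)^{1/4}du.$$

*(b) Let $0<a'<a<2$. Then SB($a$) implies PLD($a'$), and PLD($a$) implies SB($a'$).*

*(c) Under (G), $\mathbb P\big(\sup_{|u|\ge r}Z_T(u)\ge e^{-cr^2}\big)\le Ce^{-cr^2}$ for all $r,T\ge1$.*

**Theorem 2.** *Assume (R) and (F). Let $u_T\in\{\hat u_T,\tilde u_T\}$, and take $\xi$ independent of $\Gamma$.*

*(a) If SB($a$) holds for some $a$, then (1) holds for all continuous $f$ of polynomial growth.*

*(b) If (G) holds, then*
$$\mathbb P(|u_T|>r)\le Ce^{-cr^2}\qquad(r\ge0,\ T\ge1).\tag{2}$$
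*Moreover, there is $c'>0$ such that (1) holds for all continuous $f$ with $f(u)=O(e^{c'|u|^2})$.*

The exact constant in the exponent requires one more condition.

**(E)** $\Gamma$ is deterministic, and $\mathbb P(|\Gamma_T-\Gamma|>\varepsilon)\le C_\varepsilon e^{-c_\varepsilon T}$ for every $\varepsilon>0$. There are $b>0$, a nondecreasing function $\omega$ with $\omega(0+)=0$, and stopping times $\tau=\tau(T)\le T$ with $\mathbb P(\tau<T)\le Ce^{-cT}$, such that a.s., for all $\theta,\theta'\in\Theta$,
$$\mu_\tau(e^{b|\psi_\theta|}\lambda_{\theta'})\le CT,\qquad \mu_\tau(|\psi_\theta-\psi_*|\lambda_*)\le T\omega(|\theta-\theta^*|).$$

**Theorem 3.** *Assume (R), (F), (G) and (E). Let $r_T\to\infty$ with $r_T=o(\sqrt T)$. Then $\hat u_T/r_T$ and $\tilde u_T/r_T$ satisfy the large deviation principle with speed $r_T^2$ and rate function $x^\top\Gamma x/2$. In particular, for both estimators,*
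$$\log\mathbb P(|\Gamma^{1/2}u_T|>r_T)\sim-r_T^2/2.$$

**Proposition 4.** *[B1]–[B4] imply (R), (F) and SB($a$) for every $a<2$. Hence Theorems 1 and 2 contain the main theorem of [CY].*

### Hawkes processes

Let $N$ be $d$-variate and start from an empty past, as in [CY], with
$$\lambda^i_\theta(t)=\phi_i(X^i_\theta(t)),\qquad X^i_\theta(t)=\nu_i(\theta)+\sum_j\int_{(0,t)}h_{ij}(t-s,\theta)\,dN^j_s .$$

- **(H1)** $\phi_i\in C^1(\mathbb R)$ is positive, $0<\phi_i'\le L_i$, and $\phi_i'\le C\phi_i$.
- **(H2)** $\nu_i$ and $h_{ij}(t,\cdot)$ are $C^1$ near $\bar\Theta$, and $h_{ij}$ is measurable. The envelope $g(t)=\max_{ij}\sup_{\theta\in\bar\Theta}(|h_{ij}|+|\nabla h_{ij}|)(t,\theta)$ is integrable on $(0,\infty)$.
- **(H3)** The matrix $K=(L_i\|h_{ij}(\cdot,\theta^*)\|_{L^1})_{ij}$ has spectral radius less than $1$.
- **(H4)** As elements of $\mathbb R^d\times L^1$, $(\nu,h)(\theta)\ne(\nu,h)(\theta^*)$ for $\theta\in\bar\Theta\setminus\{\theta^*\}$, and $v\cdot\nabla(\nu,h)(\theta^*)\neq0$ for $v\ne0$.

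We consider two classes of models.

- **Class I.** The envelope $g$ is bounded. The kernels may have either sign.
- **Class II.** We have $\nu_i\ge\nu_0>0$ and $h_{ij}\ge0$, and $x\phi_i'(x)/\phi_i(x)$ has a finite limit as $x\to\infty$. In addition, a Cramér condition holds: $|\nabla h_{ij}(t,\theta)|\le S(t)h_{ij}(t,\theta)$, where $\int_0^\infty ge^{bS}dt<\infty$ for some $b>0$.

**Theorem 5.** *Assume (H1)–(H4). In both classes, (R), (F) and (G) hold, with $\Gamma$ the stationary Fisher information. Thus Theorem 1(c) and Theorem 2(b) apply. In Class II, (E) also holds, so Theorem 3 applies.*

The softplus and logistic links are admissible in both classes. So are linear models with $h\ge0$ and $\nu_i\ge\nu_0$: take $\phi_i(x)=x$ for $x\ge\nu_0$ and $\phi_i(x)=\nu_0e^{x/\nu_0-1}$ otherwise. With parameters in compact subsets of $(0,\infty)$, Class II contains these kernels:

| Kernel | Admissible $S(t)/C$ |
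|---|---|
| $ce^{-\beta t}$ | $1+t$ |
| $c(t+\beta)^{-1-\alpha}$ | $1+\log(1+t)$ |
| $ct^{\alpha-1}e^{-\beta t}$ | $1+t+\lvert\log t\rvert$ |
| $c(t+e)^{-1}\log^{-1-\alpha}(t+e)$ | $1+\log\log(t+e)$ |

The last two rows give univariate linear models for which the hypotheses of [CY] are false.

- For the gamma kernel with $\alpha<1$, $\mathbb E\lambda_*(t)^p\ge\nu\int_0^th^p=\infty$ for large $p$. So [B2] fails.
- For the last kernel, $\mathbb E\lambda_*(t)$ increases to $\bar\lambda=\nu/(1-\|h\|_1)$, and the renewal equation gives $\bar\lambda-\mathbb E\lambda_*(t)\ge\bar\lambda\int_t^\infty h\asymp\log^{-\alpha}t$. So [B3] fails for every $\gamma$.

### What is new

To my knowledge, the following are new:

1. The necessary and sufficient condition in Theorem 1(b).
2. Convergence of moments for Hawkes estimators with no decay assumption on the kernels beyond integrability.
3. The Gaussian bound (2) on the whole range of $r$, and the moderate deviation principle, for Hawkes estimators. These are new even for the exponential model of [CY].

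The exponent $r^2$ in (2) is optimal, since the limit in Theorem 5 is Gaussian. The range $r_T=o(\sqrt T)$ cannot be extended, since at scale $\sqrt T$ the rate function is not quadratic even for a Poisson process.

The results are for fixed $\theta^*$ and known links. I do not treat uniformity in $\theta^*$ or parameter-dependent links, both of which [DK] allow for compact memory. I do not prove moderate deviations for signed kernels.

Controlling a likelihood field through Hellinger integrals and continuity estimates is the method of Ibragimov and Has'minskii [IH] and Kutoyants [K]. Van de Geer [vdG] used the Hellinger process for likelihood estimation of counting processes. Section 8 uses the Poisson embedding of [BM] and approximation by independent blocks, an idea used for linear Hawkes processes in [RR].

## 3. Tools

We use four standard facts. In the first two, $f$ is predictable.

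**(M1)** If $\mu_T(|e^f-1|\lambda_*)<\infty$ a.s., then $\exp\{N_t(f)-\mu_t((e^f-1)\lambda_*)\}$, $t\le T$, is a positive local martingale. Its mean at any stopping time is at most $1$ [JS].

**(M2)** Rosenthal's inequality: for $p\ge2$,
$$\mathbb E|\tilde N_T(f)|^p\le C_p\,\mathbb E\big[\mu_T(|f|^2\lambda_*)^{p/2}+\mu_T(|f|^p\lambda_*)\big].$$
The case $p=2^k$, which suffices here, is proved in the appendix of [CY].

**(S1)** Sobolev's inequality on a cone [AF, Ch. 4]: for $f\in C^1(U_T)$ and $u\in U_T$,
$$|f(u)|^{n+1}\le C\int_{U_T\cap\{|v-u|\le1\}}\big(|f|^{n+1}+|\nabla f|^{n+1}\big)dv.$$
The constant is independent of $T$, because all the sets $U_T$ satisfy the cone condition with the same cone.

**(S2)** Morrey's inequality: on a ball $B$ centred at $0$, $|f(u)-f(0)|\le C|u|^{1/(n+1)}\|\nabla f\|_{L^{n+1}(B)}$.

Every $\theta\in\Theta$ is joined to $\theta^*$ by a polygonal path $\gamma_\theta\subset\Theta$ of length at most $C|\theta-\theta^*|$. Near $\theta^*$, use a segment. Otherwise, follow the axis of the cone at $\theta$ into a fixed compact subset of $\Theta$, on which the path distance to $\theta^*$ is bounded. Hence
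$$|\ell_\theta|\le\int_{\gamma_\theta}|\psi_\vartheta|\,|d\vartheta|,\qquad|\lambda_\theta-\lambda_*|\le\int_{\gamma_\theta}|\psi_\vartheta|\lambda_\vartheta\,|d\vartheta|.\tag{3}$$

Under (R), $e^{l_T}$ is continuous on $\bar\Theta$, $l_T$ is $C^1$ on $\Theta$, and
$$\nabla\log Z_T(u)=T^{-1/2}\tilde N_T(\psi_{\theta_u})-T^{-1/2}\mu_T\big(\psi_{\theta_u}(\lambda_{\theta_u}-\lambda_*)\big).\tag{4}$$
Apply (M2) to the first term. Apply (3) and $2|\psi_\theta||\psi_\vartheta|\le|\psi_\theta|^2+|\psi_\vartheta|^2$ to the second. Then (R) gives
$$\|\nabla\log Z_T(u)\|_p\le C_p(1+|u|)\qquad\text{for all }p.\tag{5}$$

## 4. Proof of Theorem 1

**(a)** By (M1) with $f=\ell_{\theta_u}/2$, the variable $M=Z_T(u)^{1/2}e^{H_T(u)/2}$ has mean at most $1$. Put
$$V=e^{y-H_T(u)},\qquad \Phi(u)=\frac{e^yZ_T(u)}{1+e^yZ_T(u)}.$$
Then $\Phi\le(1\wedge M^2V)^{1/3}\le(1\vee M)^{2/3}(1\wedge V)^{1/3}$. Hölder's inequality gives
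$$\mathbb E\Phi(u)\le2^{2/3}\big(\mathbb E[1\wedge V]\big)^{1/3}.\tag{6}$$

Since $|\nabla\log\Phi|\le|\nabla\log Z_T|$, applying (S1) to $\Phi^{1/(n+1)}$ yields
$$\sup_{|u|\ge r}\Phi(u)\le C\int_{U_T\cap\{|u|\ge r-1\}}\Phi\,\big(1+|\nabla\log Z_T|^{n+1}\big)du.$$
By Hölder's inequality, $\Phi\le1$ and (5), the integrand has mean at most $C(1+|u|)^{n+1}(\mathbb E\Phi)^{3/4}$. On the event in (a), the supremum is at least $1/2$. Markov's inequality and (6) finish the proof.

**(c)** Let $c$ be the constant in (G), and take $r\ge2$ and $y=cr^2/8$. For $|u|\ge r-1$ we have $\mathbb Ee^{y-H_T(u)}\le Ce^{-c|u|^2/2}$. Insert this in (a). Bounded values of $r$ are absorbed in the constants, here and below.

**(b), sufficiency.** Take $y=r^{a'}$. For large $r$ and $|u|\ge r-1$ we have $y\le|u|^a/2$. So SB($a$) gives
$$\mathbb E[1\wedge e^{y-H_T(u)}]\le C_L|u|^{-L}+e^{-|u|^a/2}.$$
Since $L$ is arbitrary, (a) gives PLD($a'$).

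**(b), necessity.** Fix $u$ with $r=|u|\ge1$. Put
$$\varepsilon=(a-a')/2,\qquad s=r^{-\varepsilon},\qquad \ell=\ell_{\theta_u},\qquad \ell'=\ell\vee(-1/s).$$
By (3), (R) and the boundedness of $\Theta$, for every $k\ge2$,
$$\mathbb P\big(N_T(\ell)\ne N_T(\ell')\big)\le s^k\,\mathbb E\mu_T(|\ell|^k\lambda_*)\le C_ks^kT|\theta_u-\theta^*|^k\le C_k'r^{2-\varepsilon k}.$$
By (M1) with $f=-s\ell'$, outside an event of probability $e^{-r^{a'}}$,
$$-N_T(\ell')\le s^{-1}r^{a'}+s^{-1}\mu_T\big((e^{-s\ell'}-1)\lambda_*\big).$$

We also have
$$s^{-1}(e^{-s\ell'}-1)+e^\ell-1\le Cs^{-1}(e^{\ell/2}-1)^2.$$
Indeed, the left side is at most $2\ell^2$ for $|\ell|\le1$, at most $e^\ell-1$ for $\ell>1$, and at most $(e-1)/s$ for $\ell<-1$.

Now $-\log Z_T(u)=-N_T(\ell)+\mu_T((e^\ell-1)\lambda_*)$. Outside the two exceptional events, therefore,
$$-\log Z_T(u)\le r^\varepsilon\big(r^{a'}+CH_T(u)\big).$$
If $H_T(u)\le r^{a'}$ and $r$ is large, the right side is at most $r^a$. Thus
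$$\mathbb P(H_T(u)\le r^{a'})\le\mathbb P(Z_T(u)\ge e^{-r^a})+e^{-r^{a'}}+C_k'r^{2-\varepsilon k}.$$
Hence PLD($a$) implies SB($a'$). ∎

## 5. Proof of Theorem 2

**Tails.** By Theorem 1 there are $a\in(0,2]$ and $c>0$ such that
$$\mathbb P\Big(\sup_{|u|\ge r}Z_T(u)\ge e^{-cr^a}\Big)\le\pi(r).$$
In case (a), $\pi$ decays faster than every power. In case (b), $a=2$ and $\pi(r)=Ce^{-cr^2}$. Define
$$A_r=\bigcap_{j\ge0}\Big\{\sup_{|u|\ge r+j}Z_T(u)<e^{-c(r+j)^a}\Big\}.$$
Then $\mathbb P(A_r^c)\le\sum_j\pi(r+j)$. Since $Z_T(0)=1$, on $A_r$ we have
$$|\hat u_T|\le r,\qquad\int_{U_T\cap\{|u|\ge r\}}(1+|u|)Z_T(u)\,du\le Ce^{-cr^a/2}.\tag{7}$$

Let $I_T=\int_{U_T}Z_T(u)\varpi(\theta_u)\,du$. Choose a small ball $B$ centred at $0$ such that, for all $T$, $B\subset U_T$ and $\varpi(\theta_u)\ge\varpi(\theta^*)/2$ on $B$. Put $W=\|\nabla\log Z_T\|_{L^{n+1}(B)}$.

By (S2), $\log Z_T\ge-1$ on a ball of radius $c(1+W)^{-(n+1)}$. So $I_T^{-1}\le C(1+W)^{n(n+1)}$, and (5) gives $\mathbb EI_T^{-1}\le C$. On $A_r$ we have $|\tilde u_T|\le r+CI_T^{-1}e^{-cr^a/2}$. Therefore
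$$\mathbb P(|\tilde u_T|>r+1)\le\mathbb P(A_r^c)+Ce^{-cr^a/2}.$$
This proves (2), and the uniform integrability of $f(u_T)$ in both cases. It remains to prove convergence in law.

**Quadratic approximation.** Put $\rho_T(u)=\log Z_T(u)-u\cdot\Delta_T+u^\top\Gamma u/2$. If the segment $[0,u]$ lies in $U_T$, then (4) gives
$$\nabla\rho_T(u)=T^{-1/2}\tilde N_T(\psi_{\theta_u}-\psi_*)-\big(J_T(u)+\Gamma_T-\Gamma\big)u,\tag{8}$$
where
$$J_T(u)=\frac1T\int_0^1\mu_T\Big(\psi_{\theta_u}\psi_{\theta_{su}}^\top(\lambda_{\theta_{su}}-\lambda_*)+(\psi_{\theta_u}-\psi_*)\psi_{\theta_{su}}^\top\lambda_*+\psi_*(\psi_{\theta_{su}}-\psi_*)^\top\lambda_*\Big)ds.\tag{9}$$

Fix $u$. By (R), both convergences in (F) hold in every $L^p$. So the martingale term in (8) tends to $0$ in $L^2$. The first term of (9) is $O(T^{-1/2})$ in $L^1$, by (3) and (R) with $k=3$. The other two tend to $0$ in $L^1$, by Cauchy–Schwarz and dominated convergence in $s$.

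Hence $\nabla\rho_T(u)\to0$ in probability. By (5), it is bounded in every $L^p$, uniformly on bounded sets of $u$. Thus $\mathbb E\int_{|u|\le R}|\nabla\rho_T|^{n+1}du\to0$, and (S2) gives
$$\sup_{|u|\le R}|\rho_T(u)|\to0\quad\text{in probability, for every }R.\tag{10}$$

**The limit.** We use the following theorem [CP, Thm 2.2]. If a martingale $M$ satisfies $T^{-1}[M]_T\to\Gamma$ in probability and $T^{-1/2}\mathbb E\sup_{t\le T}|M_t-M_{t-}|\to0$, then $T^{-1/2}M_T$ converges stably to $\Gamma^{1/2}\xi$.

Take $M=\tilde N(\psi_*)$. Both $\mathbb E|T^{-1}[M]_T-\Gamma_T|^2$ and $T^{-2}\mathbb E\sup_{t\le T}|M_t-M_{t-}|^4$ are at most $CT^{-2}\mathbb E\mu_T(|\psi_*|^4\lambda_*)=O(1/T)$. So $u_T^0=\Gamma^{-1}\Delta_T$ converges in law to $\Gamma^{-1/2}\xi$.

The families $\hat u_T$ and $u_T^0$ are tight. When both lie in $\{|u|\le R\}$, the inequality $Z_T(\hat u_T)\ge Z_T(u_T^0)$ gives
$$|\Gamma^{1/2}(\hat u_T-u_T^0)|^2\le4\sup_{|u|\le R}|\rho_T(u)|.$$
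Hence $\hat u_T-u_T^0\to0$ in probability.

Finally, put $Z_T^0(u)=\exp(u\cdot\Delta_T-u^\top\Gamma u/2)$. By (7), (10) and tightness of $\Delta_T$,
$$\int_{\mathbb R^n}(1+|u|)\,\big|1_{U_T}Z_T(u)\varpi(\theta_u)-Z^0_T(u)\varpi(\theta^*)\big|\,du\to0\quad\text{in probability}.$$
The function $Z_T^0$ has barycentre $u_T^0$ and integral at least $(2\pi)^{n/2}(\det\Gamma)^{-1/2}$. Hence $\tilde u_T-u_T^0\to0$ in probability. ∎

## 6. Proof of Theorem 3

Write $r=r_T$ and $\delta=r/\sqrt T\to0$. Call a family of events *negligible* if $r^{-2}\log\mathbb P\to-\infty$. Events of probability $O(e^{-cT})$ are negligible.

**Step 1: for all $R,\eta>0$, the events $\{\sup_{|x|\le R}|\rho_T(rx)|>\eta r^2\}$ are negligible.**

Let $w=|\psi_\theta-\psi_*|$. By (E) and Cauchy–Schwarz, $\mu_\tau(e^{bw/2}\lambda_*)\le CT$. Hence
$$\mu_\tau(w^2e^{bw/8}\lambda_*)\le\mu_\tau(w\lambda_*)^{1/2}\mu_\tau(w^3e^{bw/4}\lambda_*)^{1/2}\le CT\omega(|\theta-\theta^*|)^{1/2}.\tag{11}$$
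By (9), (3), (E) and (11), on $\{\tau=T\}$ the quantity $\sup_{|x|\le R}|J_T(rx)|$ is bounded by a deterministic $o(1)$.

Put $m(x)=\delta\tilde N_\tau(\psi_{\theta^*+\delta x}-\psi_*)$, and fix $s>0$. Apply (M1) to $\pm ns$ times each coordinate of $m(x)$. Using $e^f-1-f\le f^2e^{|f|}$ and (11), we obtain
$$\sup_{|x|\le R}\mathbb Ee^{s|m(x)|}\le2n\,e^{o(r^2)}.$$

Let $V$ be the $L^{n+1}$ norm of $m$ for the uniform probability measure on $\{|x|\le R\}$. The function $y\mapsto\exp(\max(y^{1/(n+1)},n+1))$ is convex on $[0,\infty)$. Jensen's inequality therefore gives $\mathbb Ee^{sV}\le e^{n+1}+2ne^{o(r^2)}$. Since $s$ is arbitrary, $\{V>\eta r^2\}$ is negligible for every $\eta>0$.

On $\{\tau=T\}$, (8) and (S2) give
$$\sup_{|x|\le R}|\rho_T(rx)|\le C_R\big(V+r^2|\Gamma_T-\Gamma|+o(r^2)\big).$$
This proves Step 1.

**Step 2: $x_T=\Gamma^{-1}\Delta_T/r$ satisfies the stated large deviation principle.**

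For $v\in\mathbb R^n$ and $t\le\tau$, set
$$\Lambda_t(v)=\mu_t\big((e^{\delta v\cdot\psi_*}-1-\delta v\cdot\psi_*)\lambda_*\big),\qquad\mathcal E_t(v)=\exp\{\delta v\cdot\tilde N_t(\psi_*)-\Lambda_t(v)\}.$$
For large $T$, (E) gives $0\le\Lambda_t(v)\le C_vr^2$. On $\{\tau=T\}$ it also gives $\Lambda_\tau(v)=r^2(v^\top\Gamma_Tv/2+O(\delta))$.

We have $\mathcal E_t(v)^2\le\mathcal E_t(2v)e^{C_{2v}r^2}$. By (M1), $\mathcal E(v)$ stopped at $\tau$ is therefore a true martingale, with $\mathbb E\mathcal E_\tau(v)=1$ and $\mathbb E\mathcal E_\tau(v)^2\le e^{C_{2v}r^2}$.

By Cauchy–Schwarz, the event $\{\tau<T\}\cup\{|\Gamma_T-\Gamma|>\varepsilon\}$ contributes $O(e^{Cr^2-cT})=o(1)$ to both $\mathbb E\mathcal E_\tau(v)$ and $\mathbb E[\mathcal E_\tau(v)e^{\Lambda_\tau(v)}]$. As $\varepsilon$ is arbitrary,
$$r^{-2}\log\mathbb E\exp\{\delta v\cdot\tilde N_\tau(\psi_*)\}\to v^\top\Gamma v/2.$$
The Gärtner–Ellis theorem [DZ, Thm 2.3.6] gives a large deviation principle for $\tilde N_\tau(\psi_*)/(r\sqrt T)$ with rate $y^\top\Gamma^{-1}y/2$. This variable equals $\Delta_T/r$ outside a negligible event, which proves Step 2.

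**Step 3: $\{|u_T/r-x_T|>2\varepsilon\}$ is negligible for every $\varepsilon>0$.**

Let $\gamma_0$ be the least eigenvalue of $\Gamma$. Take $R\ge2$ and a small $\eta>0$, and consider the event
$$\Omega_T=\{|x_T|\le R-1\}\cap A_{Rr}\cap\Big\{\sup_{|x|\le R}|\rho_T(rx)|\le\eta r^2\Big\}.$$
Steps 1 and 2 and Theorem 1(c) give $\limsup r^{-2}\log\mathbb P(\Omega_T^c)\le-c(R-1)^2$, with $c$ independent of $R$ and $\eta$.

Put $q=x_T^\top\Gamma x_T/2\ge0$. On $\Omega_T$,
$$\Big|r^{-2}\log Z_T(rx)-q+\tfrac12|\Gamma^{1/2}(x-x_T)|^2\Big|\le\eta\qquad(|x|\le R).$$
Together with (7), this gives $\gamma_0|\hat u_T/r-x_T|^2\le4\eta$. It also gives
$$\int Z_T(rx)\varpi(\theta_{rx})\,dx\ge c_\eta e^{r^2(q-2\eta)}$$
and
$$\int_{|x-x_T|>\varepsilon}|x-x_T|\,Z_T(rx)\varpi(\theta_{rx})\,dx\le C_R\big(e^{r^2(q+\eta-\gamma_0\varepsilon^2/2)}+e^{-c_1r^2}\big),$$
where $c_1>0$ comes from (7).

Choose $\eta<\min(\gamma_0\varepsilon^2/6,\ c_1/2)$. The ratio of the last two integrals then tends to $0$ uniformly on $\Omega_T$. So for large $T$, both $\hat u_T/r$ and $\tilde u_T/r$ are within $2\varepsilon$ of $x_T$ on $\Omega_T$. Letting $R\to\infty$ proves Step 3.

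Exponentially equivalent families satisfy the same large deviation principle [DZ, Thm 4.2.13]. ∎

## 7. Proof of Proposition 4

Condition (R) follows from [B1], [B2] and the inequalities of Hölder and Jensen. The second part of (F) follows from the bound on $\nabla\psi_\theta$ given by [B2].

Write $z=\theta-\theta^*$ and $\mathcal H_T(z)=T^{-1}H_T(\sqrt Tz)$. Apply [B3] to $(\sqrt x-\sqrt y)^2$ and to the entries of $ww^\top/x$. This gives deterministic $\mathcal H(z)$ and $\Gamma$ with
$$\|\mathcal H_T(z)-\mathcal H(z)\|_p+\|\Gamma_T-\Gamma\|_p\le C_pT^{-\gamma}.$$
Taylor's formula for $\sqrt{\lambda_\theta}$ and [B2] give
$$\|\mathcal H_T(z)-z^\top\Gamma_Tz/4\|_p\le C_p|z|^3$$
near $z=0$. Away from $0$ this bound is immediate from [B2]. Letting $T\to\infty$ gives $|\mathcal H(z)-z^\top\Gamma z/4|\le C|z|^3$. Consequently,
$$\|\mathcal H_T(z)-\mathcal H(z)\|_p\le C_p\min\big(T^{-\gamma},\ T^{-\gamma}|z|^2+|z|^3\big)\le 2C_pT^{-\gamma/3}|z|^2.\tag{12}$$

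By convexity, $e^\ell-1-\ell\le\ell(e^\ell-1)$. Hence
$$(e^{\ell_\theta}-1-\ell_\theta)\lambda_*\le\ell_\theta(\sqrt{\lambda_\theta}+\sqrt{\lambda_*})(\sqrt{\lambda_\theta}-\sqrt{\lambda_*}).$$
Now [B4], Cauchy–Schwarz, (3) and (R) yield $\chi_0|z|^2\le C|z|\,\mathcal H(z)^{1/2}$. So $\mathcal H(z)\ge2\kappa|z|^2$ for some $\kappa>0$. Letting $z\to0$ shows that $\Gamma$ is positive definite, which completes (F).

Finally, (12) and $|u|\le C\sqrt T$ give
$$\mathbb P(H_T(u)\le\kappa|u|^2)\le C_pT^{-\gamma p/3}\le C_p'|u|^{-2\gamma p/3}$$
for every $p$. This implies SB($a$) for all $a<2$. ∎

## 8. Proof of Theorem 5

We may realize $N$ by thinning independent unit Poisson measures $\Pi^i$ on $\mathbb R\times\mathbb R_+$:
$$N^i(dt)=\Pi^i\big(dt\times(0,\lambda_*^i(t)]\big).$$
For Lipschitz links and integrable kernels, this equation has a unique solution with empty past and locally finite mean [DFH, Thm 6].

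Under (H3), Picard iteration also gives an adapted solution $\bar N$ on all of $\mathbb R$, with finite mean intensity, whose construction commutes with time shifts [BM, Thm 7 and its proof]. So $\bar N$ is stationary and ergodic.

For two processes thinned from the same $\Pi^i$, the points belonging to exactly one of them form a counting process whose intensity is the absolute difference of their intensities. For a vector of counts, $|\cdot|$ denotes the sum of its coordinates. An event is *exponentially likely* if its complement has probability at most $Ce^{-cT}$.

### 8.1 An exponential law of large numbers

**Lemma 6.** *There are $C_0,s>0$, depending only on $K$, with the following property. Let $D^1,\dots,D^d$ be counting processes with continuous compensators $A^i$ and $\mathbb E|D_T|<\infty$. Suppose that $A_T\le KD_T+\zeta\mathbf 1$ coordinatewise, for a random variable $\zeta\ge0$. Then*
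$$\mathbb E|D_T|\le C_0\mathbb E\zeta,\qquad\mathbb P\big(|D_T|>C_0(\zeta+x)\big)\le de^{-sx}\quad(x>0).$$

*Proof.* The first bound follows from $\mathbb ED_T=\mathbb EA_T$ and $(I-K)^{-1}\ge0$.

Choose $s>0$ so small that $\beta K$ has spectral radius less than $1$, where $\beta=(e^s-1)/s$. By (M1) for $D^i$, we have $\mathbb P(D^i_T>\beta A_T^i+x)\le e^{-sx}$. Outside these $d$ events, $(I-\beta K)D_T\le(\beta\zeta+x)\mathbf 1$. Multiply by the nonnegative matrix $(I-\beta K)^{-1}$. ∎

Taking $D=N$ and $\zeta=T\max_i\phi_i(\nu_i(\theta^*))$ gives
$$\mathbb P\big(|N_T|>C_1(T+x)\big)\le de^{-sx}.\tag{13}$$

A *filter* is a vector-valued process
$$Y_t=y+\sum_j\int_{(0,t)}k_j(t-s)\,dN_s^j,\qquad\|Y\|:=|y|+\sum_j\|k_j\|_{L^1}<\infty.$$
Its stationary version $\bar Y$ is obtained by integrating against $\bar N$ over $(-\infty,t)$. By Fubini's theorem,
$$\int_0^t|Y_s|\,ds\le\|Y\|\,(t+|N_t|).\tag{14}$$

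**Lemma 7.** *Let $Y$ be a filter.*

*(i) $\mathbb E\int_0^T|Y_t-\bar Y_t|\,dt=o(T)$.*

*(ii) For every Lipschitz $F$ and every $\varepsilon>0$, the event $\big|T^{-1}\int_0^TF(Y_t)\,dt-\mathbb EF(\bar Y_0)\big|\le\varepsilon$ is exponentially likely.*

*(iii) If $\|Y\|>0$, then $\mathbb P(\bar Y_0\ne0)>0$.*

*Proof.* Let $g_0$ be an integrable majorant of all $|k_j|$ and all $L_i|h_{ij}(\cdot,\theta^*)|$. Put $G(t)=\int_t^\infty g_0$. Then $\int_0^TG=o(T)$.

(i) Let $\bar D^j$ count the discrepancies between $N^j$ and $\bar N^j$ after time $0$. Then
$$\int_0^T|Y_t-\bar Y_t|\,dt\le\sum_j\|k_j\|_{L^1}\bar D^j_T+\zeta,\qquad\zeta=\sum_j\int_0^T\!\!\int_{(-\infty,0]}g_0(t-s)\,d\bar N^j_s\,dt.$$
By stationarity, $\mathbb E\zeta\le C\int_0^TG=o(T)$. The same inequality for the filters $L_iX_*^i$ shows that $\bar D$ satisfies the hypothesis of Lemma 6. So $\mathbb E|\bar D_T|=o(T)$, which proves (i).

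(ii) Divide time into blocks $(mB,(m+1)B]$, $m\ge0$. On each block, restart the process from an empty past, using the same Poisson measures. Call the result $N^B$. Let $Y_t^B$ be the filter computed from the points of $N^B$ in the block containing $t$. The blocks of $(N^B,Y^B)$ are independent copies of $(N,Y)$ on $(0,B]$.

Define
$$\zeta_m=\sum_j\int_{(mB,(m+1)B]}G((m+1)B-s)\,dN^{B,j}_s,\qquad F_m=\int_{mB}^{(m+1)B}F(Y_t^B)\,dt.$$
Both sequences are i.i.d., and have an exponential moment by (13) and (14). Comparing with $\bar N$ as in (i), we find that as $B\to\infty$,
$$\mathbb E\zeta_0\le C\int_0^BG+G(0)\,\mathbb E|\bar D_B|=o(B),\qquad\mathbb EF_0=B\,\mathbb EF(\bar Y_0)+o(B).$$
Given $\eta>0$, fix $B\ge1$ so that both $o(B)$ terms are at most $\eta B$ in absolute value.

Let $D^j$ count the discrepancies between $N^j$ and $N^{B,j}$. The difference $Y_t-Y^B_t$ comes from these discrepancies and from the points of $N^B$ in earlier blocks. Hence
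$$\int_0^T|Y_t-Y^B_t|\,dt\le\sum_j\|k_j\|_{L^1}D^j_T+\sum_{m<T/B}\zeta_m.\tag{15}$$
The same inequality for $L_iX_*^i$ shows that Lemma 6 applies to $D$ with $\zeta=\sum_{m<T/B}\zeta_m$.

By the Cramér–Chernoff bound, $\zeta\le4\eta T$ is exponentially likely. Lemma 6 with $x=\eta T$ then shows that it is exponentially likely that the right side of (15) is at most $C\eta T$. This last constant $C$ does not depend on $\eta$ or $B$.

Apply the Cramér–Chernoff bound to the $F_m$, and use (13) and (14) for the incomplete last block. This shows that
$$\Big|\int_0^TF(Y_t^B)\,dt-T\,\mathbb EF(\bar Y_0)\Big|\le3\eta T$$
is exponentially likely. Since $F$ is Lipschitz and $\eta$ is arbitrary, (ii) follows.

(iii) Suppose $\bar Y_0=0$ a.s. Then a.s. $\bar Y_t=0$ for almost every $t$. For $t>0$, write $\bar Y=Y^-+Y^+$, where $Y^+$ is the contribution of the points after time $0$.

Between points, the intensities of $\bar N$ follow positive, locally integrable functions determined by the past. So, given the past at time $0$, an empty interval $(0,B]$ has positive conditional probability. On that event $\bar Y=Y^-$ on $(0,B]$. Since $Y^-$ is determined by the past at time $0$, it follows that a.s. $Y^-=0$ almost everywhere. Hence the same holds for $Y^+$.

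For any $j$ and $B$, with positive probability the first point $\sigma>0$ has type $j$ and $(\sigma,\sigma+B]$ is empty. On that interval $Y^+_t=k_j(t-\sigma)$. Thus every $k_j$ vanishes almost everywhere, and then $y=0$. ∎

### 8.2 Condition (G)

Consider the compact set
$$\mathcal Z=\{(\delta,v):\ \delta\ge0,\ |v|=1,\ \theta^*+\delta v\in\bar\Theta\}.$$
For $z=(\delta,v)\in\mathcal Z$, define the filter $W^z=(X_{\theta^*+\delta v}-X_*)/\delta$, with $W^z=v\cdot\nabla X_*$ when $\delta=0$. By (H2) and dominated convergence, $z\mapsto W^z$ is continuous in the filter norm. By (H4), $\|W^z\|>0$.

For $u=\sqrt T\delta v\ne0$,
$$\frac{H_T(u)}{|u|^2}=\frac1T\int_0^TQ(\delta,X_*(t),W^z_t)\,dt,\qquad Q(\delta,x,w)=\sum_iw_i^2\Big(\int_0^1(\sqrt{\phi_i})'(x_i+s\delta w_i)\,ds\Big)^2.$$
By (H1), $Q$ is continuous, and it is positive when $w\neq0$.

Fix $z_0\in\mathcal Z$. By Lemma 7(iii), there is a Lipschitz function $F(x,w)\ge0$, with compact support in $\{w\ne0\}$, such that
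$$3\kappa:=\mathbb EF(\bar X_*(0),\bar W_0^{z_0})>0.$$
After multiplying $F$ by a small constant, we may assume $F\le Q(\delta,\cdot,\cdot)$ for all $0\le\delta\le\operatorname{diam}\Theta$.

By Lemma 7(ii) and (13), the event
$$\Big\{\int_0^TF(X_*(t),W_t^{z_0})\,dt\ge2\kappa T,\quad|N_T|\le2C_1T\Big\}$$
is exponentially likely. On this event, (14) gives
$$H_T(u)/|u|^2\ge2\kappa-C\|W^z-W^{z_0}\|\ge\kappa$$
for all $z$ in a deterministic neighbourhood of $z_0$.

Cover $\mathcal Z$ by finitely many such neighbourhoods. For some $\kappa>0$ we obtain
$$\mathbb Ee^{-H_T(u)}\le e^{-\kappa|u|^2}+Ce^{-cT}.$$
Since $|u|^2\le T(\operatorname{diam}\Theta)^2$, this is (G).

### 8.3 Condition (R)

The pathwise requirements follow from (H1), (H2) and (14). It remains to bound the moments.

**Class I.** Fix $p\ge2$. Let $\sigma$ be the time of the $m$-th point, and put
$$M_j=\sup_t\|\lambda^j_*(t)1_{\{t\le\sigma\}}\|_p.$$
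This is finite because $g$ is bounded. For $0\le k\le g$, Minkowski's inequality and (M2) give
$$\Big\|\int_{(0,t)}k(t-s)1_{\{s\le\sigma\}}\,dN_s^j\Big\|_p\le\|k\|_{L^1}M_j+C_p\big(\|g\|_{L^2}M_j^{1/2}+\|g\|_{L^p}M_j^{1/p}\big).\tag{16}$$

Taking $k=|h_{ij}(\cdot,\theta^*)|$ yields $M\le KM+C(1+|M|^{1/2})\mathbf 1$. By (H3), $|M|$ is bounded independently of $m$.

Now take $k=g$ in (16) and let $m\to\infty$. It follows that
$$V_t=1+\sum_j\int_{(0,t)}g(t-s)\,dN^j_s$$
is bounded in every $L^p$, uniformly in $t$. Since $\lambda^i_\theta(t)+|\psi^i_\theta(t)|\le CV_t$, condition (R) follows.

**Class II.** We omit the index $i$. Put $\chi_\theta=\nabla X_\theta/X_\theta$ and $q(x)=x\phi'(x)/\phi(x)$. On $[\nu_0,\infty)$, $q$ is bounded and $\phi(x)\le Cx$. Thus
$$\psi_\theta=q(X_\theta)\chi_\theta,\qquad|\psi_\theta|\le C|\chi_\theta|,\qquad\lambda_\theta\le CX_\theta.\tag{17}$$

At a fixed time $t$, write $X_\theta=\sum_lw_l(\theta)$, with one term for the baseline and one for each earlier point $t_l$. Then $|\nabla w_l|\le S_lw_l$, where $S_l=S(t-t_l)$ for a point and $S_l$ is a constant for the baseline.

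Any two points of $\Theta$ are joined by a path of length at most some $D_0$. Hence $w_l(\theta')\le e^{D_0S_l}w_l(\theta)$. Put $\varepsilon=b/D_0$. Jensen's inequality with weights $w_l(\theta)/X_\theta$ gives
$$X_\theta e^{b|\chi_\theta|}\le\sum_lw_l(\theta)e^{bS_l},\qquad X_\theta\Big(\frac{X_{\theta'}}{X_\theta}\Big)^{1+\varepsilon}\le\sum_lw_l(\theta')e^{bS_l}.$$

Let $b'=b\varepsilon/(1+\varepsilon)$. By Young's inequality $xy\le x^{1+\varepsilon}+y^{(1+\varepsilon)/\varepsilon}$, the quantity $X_{\theta'}e^{b'|\chi_\theta|}$ is at most the sum of these two expressions. Integrating in time and using $\int ge^{bS}<\infty$, we get
$$\mu_t\big(e^{b'|\chi_\theta|}X_{\theta'}\big)\le C(t+|N_t|)\qquad\text{for all }t,\theta,\theta'.\tag{18}$$
Now (17), (18) and (13) give (R).

### 8.4 Condition (F)

The filter $Y(\theta)=(X_\theta,\nabla X_\theta)$ is continuous in $\theta$ for the filter norm. Both $\psi^i_\theta$ and $\lambda_\theta^i$ are continuous functions of $Y(\theta)$, and the second function is Lipschitz. Let $\bar\psi^i,\bar\lambda^i$ be the same functions of $\bar Y(\theta^*)$.

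Work under the probability measures $\mathbb P\otimes T^{-1}dt$ on $\Omega\times(0,T]$, along any sequence $T\to\infty$. Fix $u$. By Lemma 7(i) and (14), both $Y(\theta_u)$ and $Y(\theta^*)$ are within $o(1)$ in $L^1$ of $\bar Y(\theta^*)$, which has a fixed integrable law.

It follows that $\lambda_*^i$ is uniformly integrable, and that
$$|\psi^i_{\theta_u}-\psi_*^i|^2\lambda_*^i\qquad\text{and}\qquad\psi^i_*\psi_*^{i\top}\lambda_*^i-\bar\psi^i\bar\psi^{i\top}\bar\lambda^i\tag{19}$$
tend to $0$ in probability.

For every $A>0$ we have $|\psi_\theta|^2\lambda_*\le A\lambda_*+A^{-1}|\psi_\theta|^4\lambda_*$. By (R), the variables $|\psi^i_\theta|^2\lambda^i_*$ are therefore uniformly integrable. By Fatou's lemma, $|\bar\psi^i|^2\bar\lambda^i$ is integrable. So both quantities in (19) tend to $0$ in $L^1$.

The first convergence is the second part of (F). The second, together with the ergodic theorem, gives
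$$\Gamma_T\to\Gamma=\sum_i\mathbb E\big[\bar\psi^i\bar\psi^{i\top}\bar\lambda^i\big].$$
For $v\neq0$, (H1), (H4) and Lemma 7(iii) give
$$v^\top\Gamma v=\sum_i\mathbb E\Big[\frac{\phi_i'(\bar X_*^i)^2}{\phi_i(\bar X^i_*)}\,(v\cdot\nabla\bar X^i_*)^2\Big]>0.$$

### 8.5 Condition (E) in Class II

Let $\tau$ be the minimum of $T$ and the first time at which $|N_t|>2C_1T$. By (13), $\mathbb P(\tau<T)\le de^{-sT}$. Since $|N_\tau|\le CT$, (17) and (18) give the exponential integrability required in (E).

**Continuity of the score.** We have
$$\psi_\theta-\psi_*=q(X_\theta)(\chi_\theta-\chi_*)+\big(q(X_\theta)-q(X_*)\big)\chi_*$$
and
$$X_*(\chi_\theta-\chi_*)=\nabla X_\theta-\nabla X_*-\chi_\theta(X_\theta-X_*).$$
Because $q$ has a finite limit at infinity, for each $\eta>0$ there is $C_\eta$ with
$$|q(x)-q(x')|\le\eta+C_\eta|\log(x/x')|\qquad(x,x'\ge\nu_0).$$
Use (14), (18), and the bounds (3) with $(X,\chi)$ in place of $(\lambda,\psi)$. They give, for every $\eta>0$,
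$$T^{-1}\mu_\tau(|\psi_\theta-\psi_*|\lambda_*)\le C\big(\|Y(\theta)-Y(\theta^*)\|+\eta+(1+C_\eta)|\theta-\theta^*|\big).$$
This supplies the modulus $\omega$.

**Concentration of $\Gamma_T$.** Fix $A\ge1$. Choose smooth, eventually constant functions $\beta_i$ with $|\beta_i-q_i^2|\le1/A$ on $[\nu_0,\infty)$. Let $\Xi(y)$ be $yy^\top$ times a smooth, compactly supported cutoff with values in $[0,1]$ that equals $1$ on $\{|y|\le A\}$. Set
$$F_A(x,w)=\sum_i\phi_i(x_i)\beta_i(x_i)\,\Xi(w_i/x_i).$$

Since $\phi_i(x)\le Cx$, this function has bounded gradient on the convex set $\{\min_i x_i\ge\nu_0\}$. So it has a Lipschitz extension, and Lemma 7(ii) applies to $F_A(Y(\theta^*))$. Moreover,
$$\Big|F_A(Y(\theta^*))-\sum_i\psi^i_*\psi_*^{i\top}\lambda_*^i\Big|\le\frac CA\sum_iX_*^i\big(|\chi^i_*|^2+|\chi^i_*|^3\big).$$

By (18), on $\{\tau=T\}$ the time average of $F_A(Y(\theta^*))$ is within $C/A$ of $\Gamma_T$, with $C$ independent of $A$. Both converge in probability, so their limits also differ by at most $C/A$. Lemma 7(ii) now shows that $|\Gamma_T-\Gamma|\le3C/A$ is exponentially likely. Since $A$ is arbitrary, (E) holds. ∎
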